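\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\thetah}{\hat\theta}
\newcommand{\thetat}{\tilde\theta}
\newcommand{\tr}{\operatorname{tr}}

\title{Estimation of Smooth Functionals in Normal Models:\\ Dimension-Free Bootstrap Bounds and\\ Minimax Rates for Arbitrary Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
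Consider estimation of $f(\mu,\Sigma)$, where $f$ has H\"older smoothness $s$, from $n$ independent $N(\mu,\Sigma)$ observations. Koltchinskii and Zhilova bounded the risk of an iterated bootstrap estimator in $\R^d$ when the spectrum of $\Sigma$ lies in $[1/a,a]$. We show that this estimator, with about half as many iterations, has subgaussian error $a/\sqrt n+(a\sqrt{r/n})^s$ in any separable Banach space, provided only that $\|\Sigma\|\le a$ and $\E\|X-\mu\|^2\le ar$. This confirms a conjecture of Koltchinskii, and the dependence on $a$ is optimal. We then determine the minimax risk in $\R^d$ uniformly in $s\in(1,\infty]$. It is of the order
\[
\min\Bigl\{1,\ \frac{a}{\sqrt n}\,e^{u}+\Bigl(\frac us\Bigr)^{s}\Bigr\},\qquad u\asymp a\sqrt{\frac dn},
\]
with absolute constants if $d\le n$ and with constants depending only on $a$ if $d>n$. For quadratic loss the upper bound needs only fourth moments. For analytic functionals we obtain the rate $n^{-1/2}$ when $d\le cn$ and asymptotic efficiency when $d=o(n)$.
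\end{abstract}

\section{Introduction.}

This paper has two aims. The first is to show that bootstrap chain bias reduction in normal models is optimal without any assumption on the dimension or on the bottom of the spectrum. The second is to find the minimax rate when the smoothness of the functional is not treated as a constant. This matters when the dimension is comparable to the sample size, since no fixed degree of smoothness then guarantees consistency.

\subsection{Main results.}

Let $E$ be a separable Banach space and let $X_1,\dots,X_n$, $n\ge2$, be i.i.d.\ $N(\mu,\Sigma)$ in $E$. Let $\mathcal S$ be the space of bounded symmetric operators from $E^*$ to $E$ with the operator norm, and let $\mathcal C\subset\mathcal S$ be the cone of Gaussian covariances. The parameter $\theta=(\mu,\Sigma)$ belongs to $\Theta:=E\times\mathcal C$, and $E\times\mathcal S$ carries the norm $\|w\|+\|W\|$. Put $\tau(\Sigma):=\E\|\xi\|^2$ for $\xi\sim N(0,\Sigma)$, so that $\tau(\Sigma)/\|\Sigma\|$ is the effective rank. For $a,r\ge1$ define
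\[
\Theta_{a,r}:=\{\theta\in\Theta:\|\Sigma\|\le a,\ \tau(\Sigma)\le ar\},\qquad
\nu:=\frac a{\sqrt n},\qquad \eps:=a\sqrt{\frac rn}.
\]
The space $\R^d$ always has the Euclidean norm. For $E=\R^d$, let $\Theta(a;d)$ be the set of all $\theta$ such that the spectrum of $\Sigma$ lies in $[1/a,a]$. Clearly $\Theta(a;d)\subset\Theta_{a,d}$.

Let $\thetah$ consist of the sample mean and the unbiased sample covariance, and set
\[
(\cT g)(\theta):=\E_\theta g(\thetah),\qquad \cB:=\cT-\mathcal I,\qquad f_k:=\sum_{j=0}^k(-1)^j\cB^jf .
\]
The main theorem of Koltchinskii and Zhilova \cite{KZ} states that, for $E=\R^d$, $k=\lceil s\rceil-2$ and losses of at most exponential growth,
\begin{equation}\label{eq:KZ}
\sup_{\theta\in\Theta(a;d)}\|f_k(\thetah)-f(\theta)\|\lesssim\|f\|_{C^s}\Bigl[\Bigl(\frac a{\sqrt n}\vee a^{\beta s}\Bigl(\frac dn\Bigr)^{s/2}\Bigr)\wedge1\Bigr].
\end{equation}
Here the norm is the Orlicz norm of the loss, $\beta=1$ if $s\le2$ and $\beta>s-1$ otherwise. The correct dependence on $a$ was left open. Koltchinskii \cite[Section 1.3]{K25} conjectured that the results for this estimator remain true with the effective rank in place of $d$. Our first theorem settles both questions. The classes $C^s$ are defined in Section~\ref{sec:prelim}, and $\|\cdot\|_{\psi_2}$ is the subgaussian norm.

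\begin{theorem}\label{th:boot}
Let $f\in C^s(\Theta)$, $1<s<\infty$, and let $k\ge s/2-1$ be an integer. For all $a,r\ge1$ and $\theta\in\Theta_{a,r}$,
\begin{equation}\label{eq:boot}
\|f_k(\thetah)-f(\theta)\|_{\psi_2}\lesssim_{s,k}\|f\|_{C^s}\Bigl[\Bigl(\frac a{\sqrt n}+\Bigl(a\sqrt{\frac rn}\Bigr)^s\Bigr)\wedge1\Bigr].
\end{equation}
If $r\le n$, then also
\begin{equation}\label{eq:lin}
\|f_k(\thetah)-f(\theta)-f'(\theta)[\thetah-\theta]\|_{L_2}\lesssim_{s,k}\|f\|_{C^s}\bigl(\nu\eps^{(s-1)\wedge1}+\eps^s\bigr).
\end{equation}
Both bounds hold as well in the centered model, where $\mu=0$ and $\thetah=(0,n^{-1}\sum_iX_i\otimes X_i)$.
\end{theorem}

The $\psi_2$-norm dominates all the norms allowed in \eqref{eq:KZ}, so \eqref{eq:boot} contains \eqref{eq:KZ}. Now let $\sigma_f^2(\theta)$ be the variance of $f'(\theta)[(\xi,\xi\otimes\xi)]$, $\xi\sim N(0,\Sigma)$. In $\R^d$ this is the efficient variance of \cite{KZ}.

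\begin{corollary}\label{cor:eff}
Let $a,s,k$ be fixed as above and let $\sqrt n\,(r_n/n)^{s/2}\to0$. Then, uniformly over $\|f\|_{C^s}\le1$ and $\theta\in\Theta_{a,r_n}$,
\[
n\E_\theta(f_k(\thetah)-f(\theta))^2-\sigma_f^2(\theta)\to0 .
\]
For each $\sigma_0>0$, the law of $\sqrt n(f_k(\thetah)-f(\theta))/\sigma_f(\theta)$ tends to $N(0,1)$ in the Kolmogorov distance, uniformly over those $f,\theta$ for which, in addition, $\sigma_f(\theta)\ge\sigma_0$.
\end{corollary}

The constants in \eqref{eq:KZ} and \eqref{eq:boot} depend on $s$, and both bounds are trivial for $d\asymp n$. The next two theorems give the rate with constants that do not depend on $s$. For $s\in(1,\infty]$ put
\[
\Psi_s(u):=\min\bigl\{1,\ \nu e^{u}+(u/s)^s\bigr\},\qquad u\ge0,
\]
where the last term is omitted if $s=\infty$. Fix $\kappa\ge3^{1/4}$. Let $\mathcal P_{a,r}$ be the set of all distributions $P$ in $\R^d$ whose mean and covariance $\theta=\theta(P)$ lie in $\Theta_{a,r}$ and which satisfy
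\[
\E\langle X-\mu,u\rangle^4\le\kappa^4\langle\Sigma u,u\rangle^2,\qquad u\in\R^d .
\]
This set contains $N(\mu,\Sigma)$ for all $\theta\in\Theta_{a,r}$.

\begin{theorem}\label{th:upper}
Let $E=\R^d$, $a,r\ge1$, $s\in(1,\infty]$ and $f\in C^s(\Theta)$. There is an estimator $T$ such that, for i.i.d.\ observations from any $P\in\mathcal P_{a,r}$,
\[
\|T-f(\theta)\|_{L_2}\le C\|f\|_{C^s}\Psi_s\bigl(Ca\sqrt{r/n}\bigr).
\]
If $P$ is normal, the same bound holds for the $\psi_2$-norm. The constant $C$ depends only on $\kappa$.
\end{theorem}

In the normal model $T$ may be replaced by $\E(T\,|\,\thetah)$, which is a function of $\thetah$, as in \eqref{eq:KZ}.

\begin{theorem}\label{th:lower}
Let $\eps_*:=a\sqrt{(d\wedge n)/n}\vee\sqrt{ad/n}$. There is an absolute constant $c>0$ such that, for all $n\ge2$, $d\ge1$, $a\ge1$ and $s\in(1,\infty]$, in the normal model,
\[
\cR:=\sup_{\|f\|_{C^s}\le1}\ \inf_T\ \sup_{\theta\in\Theta(a;d)}\|T-f(\theta)\|_{L_2}\ \ge\ c\,\Psi_s(c\,\eps_*).
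\]
\end{theorem}

Take $r=d$. Then $\eps_*=\eps$ if $d\le n$, and $\eps_*\ge\eps/\sqrt a$ always. Thus Theorems~\ref{th:upper} and \ref{th:lower} match up to absolute constants for $d\le n$, and up to constants depending only on $a$ for all $d$. For fixed $s$, Theorem~\ref{th:lower} shows that \eqref{eq:boot} is optimal in all of $n,d,a$. For fixed $a$, the two theorems give the following thresholds.
\begin{itemize}
\item Let $d\asymp n$, so that the threshold $s=1/(1-\alpha)$ found in \cite{KZ} for $d=n^\alpha$ is infinite. For each $b>0$ and $s\sim b\log n/\log\log n$, we have $\cR\asymp n^{-1/2}$ if $b>1/2$, and $\sqrt n\,\cR\to\infty$ if $b<1/2$.
\item Let $s=\infty$. Then $\cR\asymp n^{-1/2}$ if and only if $d=O(n)$. Moreover, $\cR\to0$ if $d\le c\,n\log^2n$, whereas $\cR\asymp1$ if $d\ge Cn\log^2n$.
\end{itemize}

The method also applies to analytic functionals, whose derivatives grow factorially.

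\begin{corollary}\label{cor:an}
Let $E=\R^d$ and let $\Theta_0\subset\Theta$ be closed and convex. Suppose that $\|f^{(j)}\|\le j!R^{-j}$ on $\Theta_0$ for all $j\ge0$. There are $c,C,n_0$, depending only on $a,R,\kappa$, with the following property. For $n\ge n_0$ and $r\le cn$ there is an estimator $T$ such that, for all $P\in\mathcal P_{a,r}$ with $\theta\in\Theta_0$,
\[
\|T-f(\theta)\|_{L_2}\le\frac C{\sqrt n},\qquad
\|T-f(\theta)-f'(\theta)[\thetah-\theta]\|_{L_1}\le\frac{C\sqrt r}{n}.
\]
For normal $P$ the second bound holds in $L_2$, and $T$ is efficient in the sense of Corollary~\ref{cor:eff} whenever $r=o(n)$.
\end{corollary}

An example is $f(\theta)=a^{-1}\langle\Sigma^{-1}u,v\rangle$ with unit vectors $u,v$, $\Theta_0=\Theta(a;d)$ and $R=1/a$.

\begin{remark}
We do not determine the exact dependence on $a$ when $d>n$ and both $a$ and $s$ are unbounded. This gap exists only for $a+\sqrt{d/n}\lesssim\log n$, since otherwise $\cR\asymp1$. The estimator of Theorem~\ref{th:upper} uses $a$ and $r$, and we make no claim about its computational cost. We also do not claim that $f_k(\thetah)$ is optimal for growing $s$.
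\end{remark}

We write $A\lesssim B$ if $A\le CB$ for a constant $C$. The parameters on which $C$ may depend are given as subscripts or at the start of a section. The values of $c$ and $C$ may change from line to line.

\subsection{Related work.}

Iterated bootstrap bias reduction goes back to Hall and Martin \cite{HM}; see also \cite{JH,Sch}. Its high-dimensional theory was developed in \cite{K21,KZs,KZ}. The analysis in \cite{KZ} differentiates $\Sigma\mapsto\Sigma^{1/2}$, which is the source of the lower bound on the spectrum and of the factor $a^{\beta s}$. Liu and Sch\"afer \cite{LS} recently obtained a bias bound of order $(d/n)^{(k+2)/2}$ for the functionals arising in sketched ridge regression. Lemma~\ref{lem:bias} below gives $(r/n)^{k+1}$ for all $f\in C^{2k+2}$.

For fixed $s$, rates of the form \eqref{eq:boot} for functionals of covariance are known to be attained by other estimators. Koltchinskii \cite{K25} used the jackknife and proved matching lower bounds. Koltchinskii and Li \cite{KLi} used Taylor expansion with sample splitting. Both papers leave the bootstrap chain open. As in \cite{K25}, we use the fact that the bias of a polynomial is a polynomial in the inverse sample size. We bound its coefficients by interpolating over \emph{smaller} sample sizes, and so never differentiate $\cT f$.

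The estimator of Theorem~\ref{th:upper} is a truncated form of the $U$-statistic expansion of Zhou, Li and Zhang \cite{ZLZ}, in the sample-split version of Chang and Kuchibhotla \cite{CK}. The latter paper is the closest to Theorem~\ref{th:upper} and Corollary~\ref{cor:an}. It treats infinitely smooth functionals, and it proves asymptotic normality for precision matrix functionals under fourth moments when $d\log^2(en)=o(n)$. Its general bounds involve the strong variance of a single summand, which for $X\otimes X$ is of order $d^2$. Our Lemma~\ref{lem:U} replaces this quantity by a squared Gaussian width, of order $d$, and loses only a factor $C^j$ at order $j$. This removes the logarithms. The lemma combines Hoeffding's block representation with polarization, a standard device in decoupling \cite{Kw}.

Lower bounds based on random sums of bumps are due to Nemirovski \cite{Nem} and were adapted to this setting in \cite{KZs,K25}. Bumps cannot produce the term $\nu e^{u}$, since functionals with $\|f\|_{C^\infty}<\infty$ are entire. For this term we use random polynomials with a planted maximum, and the second moment method familiar from spiked tensor models \cite{PWB}.

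Section~\ref{sec:prelim} collects definitions and standard bounds. Section~\ref{sec:boot} proves Theorem~\ref{th:boot} and Corollary~\ref{cor:eff}. Section~\ref{sec:U} proves Theorem~\ref{th:upper} and Corollary~\ref{cor:an}. Section~\ref{sec:lower} proves Theorem~\ref{th:lower}.

\section{Preliminaries: smoothness and Gaussian bounds.}\label{sec:prelim}

Let $\Theta_0\subset\Theta$ be convex and let $s=m+\rho$, where $m\ge1$ is an integer and $\rho\in(0,1]$. Suppose that $f=f^{(0)},f^{(1)},\dots,f^{(m)}$ are continuous maps from $\Theta_0$ to the bounded symmetric multilinear forms on $E\times\mathcal S$, and that each is the derivative of the preceding one along every segment of $\Theta_0$. Using operator norms of forms, define
\[
[f]_s:=\sup_{\theta\ne\theta'}\frac{\|f^{(m)}(\theta)-f^{(m)}(\theta')\|}{\|\theta-\theta'\|^\rho},\qquad
\|f\|_{C^s}:=[f]_s\vee\max_{j\le m}\sup_\theta\|f^{(j)}(\theta)\| .
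\]
Also let $\|f\|_{C^\infty}:=\sup_{j\ge0}\sup_\theta\|f^{(j)}(\theta)\|$. The class $C^s(\Theta_0)$ consists of the functions of finite norm. The functionals of \cite{KZ} are defined for positive definite $\Sigma$, and they extend by continuity to $C^s(\Theta)$ with the same norm. Note that $\|f\|_{C^s}\le2\|f\|_{C^\infty}$, and that $\|f\|_{C^j}\le\|f\|_{C^s}$ for integers $2\le j<s$. If $Q_\theta$ is the Taylor polynomial of $f$ of degree $m$ at $\theta$, then
\begin{equation}\label{eq:taylor}
\|f^{(j)}(\theta')-Q^{(j)}_\theta(\theta')\|\le[f]_s\frac{\|\theta'-\theta\|^{s-j}}{(m-j)!},\qquad0\le j\le m.
\end{equation}

For a random vector $\zeta$ we write $\|\zeta\|_{L_p}:=(\E\|\zeta\|^p)^{1/p}$. Recall that $\|\zeta\|_{\psi_2}\asymp\sup_{p\ge2}p^{-1/2}\|\zeta\|_{L_p}$. If $Z$ is standard normal and $g$ is locally Lipschitz, the Maurey--Pisier inequality \cite{Pis} gives
\begin{equation}\label{eq:MP}
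\|g(Z)-\E g(Z)\|_{L_p}\lesssim\sqrt p\,\|\nabla g(Z)\|_{L_p},\qquad p\ge2.
\end{equation}
Let $\xi_i$ be i.i.d.\ $N(0,\Sigma)$ in $E$, let $q\ge1$ and put $H:=\tau(\Sigma)+q\|\Sigma\|$. Gaussian concentration and the bounds of Koltchinskii and Lounici \cite{KLo} give
\begin{equation}\label{eq:KL}
\|\xi_1\|_{L_{2q}}^2\lesssim H,\qquad
\Bigl\|\frac1N\sum_{i=1}^N\xi_i\otimes\xi_i-\Sigma\Bigr\|_{L_q}\lesssim\sqrt{\frac{\|\Sigma\|H}N}+\frac HN .
\end{equation}
Finally, a polynomial of degree at most two in Gaussian variables has subexponential norm bounded by an absolute constant times its $L_2$-norm.

\section{Bootstrap chains: concentration and bias.}\label{sec:boot}

Constants in this section depend only on $s$, $k$ and the number $j$ of steps. Fix $\lambda\in[0,1]$. For an integer $N\ge1$, consider the Markov chain $\theta_j=(\mu_j,\Sigma_j)$ with $\theta_0=\theta\in\Theta_{a,r}$ and
\[
\mu_{j+1}=\mu_j+\sqrt{\lambda/N}\,\xi_0,\qquad\Sigma_{j+1}=\frac1N\sum_{i=1}^N\xi_i\otimes\xi_i ,
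\]
where, given the past, $\xi_0,\dots,\xi_N$ are i.i.d.\ $N(0,\Sigma_j)$. Let $\cT_N$ be its transition operator and let $\cB_N:=\cT_N-\mathcal I$. For $N=n-1$ and $\lambda=(n-1)/n$ we have $\cT_N=\cT$. The centered model corresponds to $N=n$ and $\lambda=0$. It is important that $N$ can be varied while $\lambda$ stays fixed.

Suppose that $\Sigma=A_0A_0^*$ with $A_0:\R^D\to E$. The chain can then be realized as
\begin{equation}\label{eq:rep}
A_i=N^{-1/2}A_{i-1}\Gamma_i,\qquad\Sigma_i=A_iA_i^*,\qquad\mu_i=\mu_{i-1}+\sqrt{\lambda/N}\,A_{i-1}z_i .
\end{equation}
Here $\Gamma_i$ and $z_i$ have independent standard normal entries. The matrix $\Gamma_1$ is $D\times N$ and $z_1\in\R^D$. For $i\ge2$, $\Gamma_i$ is $N\times N$ and $z_i\in\R^N$.

It is enough to prove Theorem~\ref{th:boot} for $\Sigma$ of finite rank, which we assume from now on. Indeed, $X_i-\mu$ is the a.s.\ and $L_2$ limit of the partial sums of its Karhunen--Lo\`eve series. The corresponding parameters lie in $\Theta_{a,r}$ and converge to $\theta$. By \eqref{eq:rep} and dominated convergence, $f_k(\thetah)$ is a continuous function of the data, so Fatou's lemma applies.

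\subsection{Concentration.}

\begin{lemma}\label{lem:mom}
If $q\ge2$ and $N\ge r+q$, then $\|\theta_j-\theta\|_{L_q}\lesssim a\sqrt{(r+q)/N}$.
\end{lemma}

\begin{proof}
Put $H_i:=\tau(\Sigma_i)+(r+q)\|\Sigma_i\|$, so that $H_0\le2a(r+q)$. Conditionally on $\theta_i$, \eqref{eq:KL} and $N\ge r+q$ give
\begin{equation}\label{eq:step}
\|\Sigma_{i+1}-\Sigma_i\|_{L_q}\lesssim\frac{H_i}{\sqrt{(r+q)N}},\qquad\|\mu_{i+1}-\mu_i\|_{L_q}\lesssim\sqrt{\frac{H_i}N}.
\end{equation}
Next, $\tau(\Sigma_{i+1})=\E_g\|N^{-1/2}\sum_lg_l\xi_l\|^2$ with $g$ standard normal in $\R^N$. Given $g$, the vector under the norm is distributed as $N^{-1/2}\|g\|\xi_1$. By Jensen's inequality, still conditionally on $\theta_i$,
\[
\|\tau(\Sigma_{i+1})\|_{L_q}\le N^{-1}\|g\|_{L_{2q}}^2\|\xi_1\|_{L_{2q}}^2\lesssim H_i .
\]
Together with \eqref{eq:step}, this bounds the conditional $L_q$-norm of $H_{i+1}$ by $CH_i$. By induction, $\|H_i\|_{L_q}\lesssim a(r+q)$. It remains to sum the bounds \eqref{eq:step} and to use $\sqrt a\le a$.
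\end{proof}

\begin{lemma}\label{lem:conc}
Let $g$ be continuously differentiable on $\Theta$, with $\|g'(\theta')\|\le\|\theta'-\theta\|^\beta$ for all $\theta'$ and some $\beta\in[0,1]$. If $p\ge2$ and $N\ge r+2p$, then
\[
\|g(\theta_j)-\E g(\theta_j)\|_{L_p}\lesssim a\sqrt{\frac pN}\Bigl(a\sqrt{\frac{r+p}N}\Bigr)^\beta .
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:rep} and set
\[
M:=1+\frac{\|A_1\|}{\sqrt a}+\sum_{i=2}^j\frac{\|\Gamma_i\|+\|z_i\|}{\sqrt N}.
\]
Since $\|A_1\|^2=\|\Sigma_1\|$, \eqref{eq:KL} gives $\|M\|_{L_{4jp}}\lesssim1$. Also $\|A_i\|\le\sqrt a\,M^i$. Let a dot denote the derivative in a direction of unit Euclidean length in the space of all the Gaussian variables. Then $\dot A_0=0$ and, for $1\le i\le j$,
\[
\|\dot A_i\|\vee\|\dot\mu_i-\dot\mu_{i-1}\|\le M\|\dot A_{i-1}\|+N^{-1/2}\|A_{i-1}\| .
\]
The possibly large $\Gamma_1$ and $z_1$ do not appear here because $\dot A_0=0$. Hence $\|\dot A_i\|\le iM^{i-1}\sqrt{a/N}$ and $\|\dot\theta_j\|\lesssim M^{2j}a/\sqrt N$. The gradient of $g(\theta_j)$ therefore has norm at most $CM^{2j}aN^{-1/2}\|\theta_j-\theta\|^\beta$. Apply \eqref{eq:MP}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:mom} with $q=2p$.
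\end{proof}

\subsection{Bounding the bias.}

\begin{lemma}\label{lem:bias}
Let $\|f\|_{C^s}\le1$, $2(k+1)\ge s$ and $N\ge N_0:=\lceil r+s+1\rceil$. Then
\[
|\cB_N^{k+1}f(\theta)|\lesssim\bigl(a\sqrt{r/N}\bigr)^s .
\]
\end{lemma}

\begin{proof}
For any $g$, the binomial formula gives
\begin{equation}\label{eq:crude}
|\cB_N^{k+1}g(\theta)|\le2^{k+1}\max_{j\le k+1}\E|g(\theta_j)| .
\end{equation}
Let $Q=Q_\theta$ be the Taylor polynomial of $f$. By \eqref{eq:crude}, \eqref{eq:taylor} and Lemma~\ref{lem:mom} with $q=s+1$, we have $|\cB_N^{k+1}(f-Q)(\theta)|\lesssim(a\sqrt{r/N})^s$. It remains to bound $\cB_N^{k+1}Q(\theta)$.

The chain stays in a finite-dimensional affine space: $\mu_j-\mu$ and the range of $\Sigma_j$ lie in the range of $\Sigma$. Let $\Pi_m$ be the space of polynomials of degree at most $m$ on this affine space. We claim that
\begin{equation}\label{eq:exp}
\cT_N=\mathcal I+\sum_{l=1}^mN^{-l}\mathcal D_l\quad\text{on }\Pi_m ,
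\end{equation}
where the linear operators $\mathcal D_l:\Pi_m\to\Pi_m$ do not depend on $N$.

To see this, let $(\mu',\Sigma')$ be one step of the chain from an arbitrary point $(\mu,\Sigma)$. Consider a monomial $u(\mu')\prod_{i=1}^{m_2}\ell_i(\Sigma')$, where $u$ has degree $m_1$, the $\ell_i$ are linear and $m_1+m_2\le m$. The two factors are independent, and with $\xi\sim N(0,\Sigma)$,
\begin{align*}
\E u(\mu')&=\sum_{l\le m_1/2}\frac{(\lambda/N)^l}{(2l)!}\,\E u^{(2l)}(\mu)[\xi,\dots,\xi],\\
\E\prod_{i=1}^{m_2}\ell_i(\Sigma')&=\sum_\pi\frac{N(N-1)\cdots(N-|\pi|+1)}{N^{m_2}}\prod_{B\in\pi}\E\prod_{i\in B}\ell_i(\xi\otimes\xi),
\end{align*}
where $\pi$ runs over the partitions of $\{1,\dots,m_2\}$. By Wick's formula, these are polynomials in $(\mu,\Sigma)$ of degrees at most $m_1$ and $m_2$. They are also polynomials in $1/N$ of degrees at most $m_1$ and $m_2$, with constant terms $u(\mu)$ and $\prod_i\ell_i(\Sigma)$. This proves \eqref{eq:exp}.

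Put $L:=(k+1)m$. By \eqref{eq:exp}, there are numbers $b_l$ not depending on $N$ such that
\[
\cB_N^{k+1}Q(\theta)=\varphi(N_0/N)\quad\text{for all }N\ge1,\qquad\varphi(t):=\sum_{l=k+1}^Lb_lt^l .
\]
Apply \eqref{eq:crude} and Lemma~\ref{lem:mom} with $N=N_0,2N_0,\dots,LN_0$. This gives $|\varphi(t)|\lesssim a^m$ at $t=1,1/2,\dots,1/L$, and also $\varphi(0)=0$. These $L+1$ nodes depend only on $s$ and $k$, so Lagrange interpolation yields $|b_l|\lesssim a^m$ for all $l$. Hence, for $N\ge N_0$,
\[
|\cB_N^{k+1}Q(\theta)|\lesssim a^m(N_0/N)^{k+1}\le a^s(N_0/N)^{s/2}\lesssim\bigl(a\sqrt{r/N}\bigr)^s .\qedhere
\]
\end{proof}

\subsection{Proofs of Theorem \ref{th:boot} and Corollary \ref{cor:eff}.}

\begin{proof}[Proof of Theorem \ref{th:boot}]
Let $\|f\|_{C^s}\le1$, and choose $N\in\{n-1,n\}$ and $\lambda$ according to the model. Summing the geometric series gives
\[
f_k=\sum_{i=0}^k(-1)^i\binom{k+1}{i+1}\cT^if,\qquad\cT f_k-f=(-1)^k\cB^{k+1}f .
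\]
In particular $|f_k|\le2^{k+1}$. Since $(\cT^if)(\theta_1)=\E(f(\theta_{i+1})\,|\,\theta_1)$, Jensen's inequality yields
\begin{equation}\label{eq:dec}
\|f_k(\thetah)-f(\theta)\|_{L_p}\le2^{k+1}\max_{j\le k+1}\|f(\theta_j)-\E f(\theta_j)\|_{L_p}+|\cB^{k+1}f(\theta)| .
\end{equation}
If $N\ge r+s+2p$, Lemma~\ref{lem:conc} with $\beta=0$ and Lemma~\ref{lem:bias} bound the right side by $C(\nu\sqrt p+\eps^s)$. Otherwise $\nu\sqrt p+\eps^s\gtrsim1$, and the same bound follows from the boundedness of $f_k$ and $f$. This proves \eqref{eq:boot}.

For \eqref{eq:lin}, let $g:=f-f(\theta)-f'(\theta)[\,\cdot-\theta]$. The operator $\cB$ annihilates continuous affine functions. Hence $g_k(\thetah)$ is the variable on the left side of \eqref{eq:lin}, and $\cB^{k+1}g=\cB^{k+1}f$. Also $\|g'(\theta')\|\le\|\theta'-\theta\|^\beta$ with $\beta=(s-1)\wedge1$. If $N\ge r+s+4$, apply \eqref{eq:dec} to $g$ with $p=2$ and use the same two lemmas. Otherwise $r\asymp n$, and by \eqref{eq:KL} the left side of \eqref{eq:lin} is at most $Ca\lesssim\eps^s$.
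\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eff}]
The right side of \eqref{eq:lin} is $o(n^{-1/2})$, so it suffices to consider $\sqrt nf'(\theta)[\thetah-\theta]$. This variable is the sum of a centered normal variable and an independent normalized sum of $n-1$ i.i.d.\ centered Gaussian quadratic forms. Its variance is $\sigma_f^2(\theta)(1+O(1/n))$, which is $O(a^2)$ by Lemma~\ref{lem:conc} with $j=1$ and $\beta=0$. The $L_3$- and $L_2$-norms of the quadratic forms are comparable, so the Berry--Esseen theorem applies uniformly.
\end{proof}

\section{Bias reduction of growing order.}\label{sec:U}

In this section $E=\R^d$ and $P\in\mathcal P_{a,r}$. Constants depend only on $\kappa$, and $n\ge n_0$ for a large enough constant $n_0$. Put $N:=\lfloor n/4\rfloor$ and, for $i\le2N$,
\[
V_i:=\frac{X_{2i-1}-X_{2i}}{\sqrt2},\qquad Y_i:=\Bigl(\frac{X_{2i-1}+X_{2i}}2,\ V_i\otimes V_i\Bigr),\qquad\eta_i:=Y_i-\theta .
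\]
The $\eta_i$ are i.i.d.\ and centered, and $\|\langle V_i,u\rangle\|_{L_4}\lesssim\langle\Sigma u,u\rangle^{1/2}$. The moment order $p$ is called \emph{admissible} if $p=2$, or if $p\ge2$ and $P$ is normal. We write
\[
y:=\nu\sqrt p,\qquad z:=y(1+\eps).
\]

\subsection{Degenerate $U$-statistics.}

For a symmetric $j$-linear form $A$ with $1\le j\le N$, let $U_j(A)$ be the average of $A[\eta_{i_1},\dots,\eta_{i_j}]$ over all $j$-tuples of distinct indices in $\{1,\dots,N\}$. Set $U_0(A):=A$ for a scalar $A$.

\begin{lemma}\label{lem:U}
If $p$ is admissible and $y\le1$, then
\[
\|U_j(A)\|_{L_p}\le C^j\|A\|\,y\,(\eps+zj)^{j-1},\qquad1\le j\le N.
\]
\end{lemma}

\begin{proof}
Let $G=(G',G'')$ be a centered Gaussian vector in $E\times\mathcal S$ with the same covariance as $\eta_1$. We first show that
\begin{equation}\label{eq:G}
\sup_{\|w\|\le1}\|\langle G,w\rangle\|_{L_2}\lesssim a,\qquad\|G\|_{L_q}\lesssim a\sqrt{r+q}\quad(q\ge1),
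\end{equation}
where $w$ runs over linear functionals. The first bound holds because the dual unit ball of $\mathcal S$ is the convex hull of the functionals $W\mapsto\pm\langle Wu,u\rangle$, $\|u\|\le1$. Next, for $\|u\|,\|v\|\le1$,
\[
\E\bigl(\langle G''u,u\rangle-\langle G''v,v\rangle\bigr)^2\le\E\langle V_1,u-v\rangle^2\langle V_1,u+v\rangle^2\lesssim a\langle\Sigma(u-v),u-v\rangle .
\]
The Sudakov--Fernique inequality gives $\E\|G''\|\lesssim\sqrt{a\tr\Sigma}\le a\sqrt r$. Also $\E\|G'\|\le\sqrt{ar}$. Gaussian concentration now yields the second bound in \eqref{eq:G}.

Let $l:=\lfloor N/j\rfloor\ge N/(2j)$, and let $S_1,\dots,S_j$ be the averages of the $\eta_i$ over $j$ disjoint blocks of length $l$. Averaging $A[S_1,\dots,S_j]$ over all permutations of $\eta_1,\dots,\eta_N$ gives $U_j(A)$. Hence $\|U_j(A)\|_{L_p}\le\|A[S_1,\dots,S_j]\|_{L_p}$. For every linear functional $w$,
\[
\|\langle S_1,w\rangle\|_{L_p}\le\Lambda\,l^{-1/2}\|\langle G,w\rangle\|_{L_p},\qquad\Lambda:=C(1+y\sqrt j).
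\]
For $p=2$ this is an identity with $1$ in place of $\Lambda$. For normal $P$, the variable $\langle\eta_1,w\rangle$ is a Gaussian polynomial of degree at most two. Bernstein's inequality then bounds the left side by $C(\sqrt{p/l}+p/l)\|\langle G,w\rangle\|_{L_2}$, and we use $\|\langle G,w\rangle\|_{L_p}\asymp\sqrt p\,\|\langle G,w\rangle\|_{L_2}$ and $p/l\lesssim y^2j$.

The form $A$ is linear in each argument. Conditioning on the other arguments, we can therefore replace $S_1,\dots,S_j$ one at a time by independent copies $G_1,\dots,G_j$ of $G$:
\begin{equation}\label{eq:repl}
\|U_j(A)\|_{L_p}\le\bigl(\Lambda\sqrt{2j/N}\bigr)^j\|A[G_1,\dots,G_j]\|_{L_p}.
\end{equation}
Write $\hat A(x):=A[x,\dots,x]$, and let $\omega_1,\dots,\omega_j$ be independent random signs. By polarization,
\[
A[G_1,\dots,G_j]=\frac{j^{j/2}}{j!}\,\E_\omega\,\omega_1\cdots\omega_j\Bigl(\hat A\Bigl(j^{-1/2}\sum_i\omega_iG_i\Bigr)-\E\hat A(G)\Bigr).
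\]
For each choice of signs, $j^{-1/2}\sum_i\omega_iG_i$ is distributed as $G$. By \eqref{eq:MP} and \eqref{eq:G},
\[
\|A[G_1,\dots,G_j]\|_{L_p}\le\frac{j^{j/2}}{j!}\,\|\hat A(G)-\E\hat A(G)\|_{L_p}
\le\frac{j^{j/2}}{j!}\,Cja\sqrt p\,\|A\|\bigl(Ca\sqrt{r+pj}\bigr)^{j-1}.
\]
Since $j^j/j!\le e^j$, substitution in \eqref{eq:repl} gives
\[
\|U_j(A)\|_{L_p}\le(C\Lambda)^j\|A\|\,y\,(\eps+y\sqrt j)^{j-1}.
\]
Finally, $(1+y\sqrt j)(\eps+y\sqrt j)\le\eps+2zj$ and $1+y\sqrt j\le2^j$.
\end{proof}

\subsection{A preliminary estimator.}

We use two published results. Both concern $N$ i.i.d.\ vectors with covariance $\Gamma$, and in both the estimator depends on a given $t\ge1$ and the bound holds with probability at least $1-e^{-t}$.
\begin{itemize}
\item Lugosi and Mendelson \cite{LM}: if $t\le cN$, the mean can be estimated with Euclidean error at most $C\sqrt{(\tr\Gamma+t\|\Gamma\|)/N}$.
\item Oliveira and Rico \cite{OR} (see also \cite{AZ}): suppose that the vectors are centered and that the $L_4$-norms of their linear forms are at most $K$ times the $L_2$-norms. If $N\ge C(\tr\Gamma/\|\Gamma\|+t)$, then $\Gamma$ can be estimated with operator norm error at most $CK^2\|\Gamma\|\sqrt{(\tr\Gamma/\|\Gamma\|+t)/N}$.
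\end{itemize}

\begin{lemma}\label{lem:pilot}
Let $\Theta_0\subset\Theta$ be closed and convex. There is a randomized estimator $\thetat\in\Theta_0$, based on the pairs with $N<i\le2N$, with the following property. If $\theta\in\Theta_0$, there is an event $\Omega_0$, determined by these pairs and the randomization, such that
\[
\Pp(\Omega_0^c)\le2e^{-cn},\qquad\|(\thetat-\theta)1_{\Omega_0}\|_{L_q}\lesssim\eps+\nu\sqrt q\quad(q\ge1).
\]
\end{lemma}

\begin{proof}
Let $t_*:=\lfloor cN\rfloor$ and $\delta_t:=C(\eps+\nu\sqrt t)$. For each integer $1\le t\le t_*$ there is an estimator $\thetat_t$ with $\Pp(\|\thetat_t-\theta\|>\delta_t)\le e^{-t}$. For the mean, use the first result above. If $r>cN$, estimate the covariance by $0$, with error at most $a\lesssim\eps$. If $r\le cN$, apply the second result to the vectors $(V_i,\pm\sqrt a)\in\R^{d+1}$ with independent random signs. Their covariance has norm $a$ and trace at most $a(r+1)$.

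We combine these estimators as in \cite{DLLO}. Let $K_t$ be the intersection of $\Theta_0$ with the closed balls $B(\thetat_{t'},\delta_{t'})$, $t\le t'\le t_*$. Choose $\thetat$ in the first nonempty $K_t$, and arbitrarily in $\Theta_0$ if all are empty. Let $J$ be the least $t$ with $\theta\in K_t$, or $t_*+1$ if there is none. Then $\Pp(J>t)\le2e^{-t}$. On $\Omega_0:=\{J\le t_*\}$, both $\thetat$ and $\theta$ lie in $B(\thetat_J,\delta_J)$, so $\|\thetat-\theta\|\le2\delta_J$. The moment bound follows.
\end{proof}

\subsection{Proofs of Theorem \ref{th:upper} and Corollary \ref{cor:an}.}

Let $f\in C^s(\Theta_0)$ with $s=m+\rho$ and $m\le N$. Define
\[
\tilde T:=\sum_{j=0}^m\frac1{j!}\,\frac{(N-j)!}{N!}\sum_{i_1,\dots,i_j}f^{(j)}(\thetat)[Y_{i_1}-\thetat,\dots,Y_{i_j}-\thetat],
\]
where the inner sum is over distinct indices in $\{1,\dots,N\}$. Put $L:=U_1(f'(\theta))$.

\begin{proposition}\label{prop:U}
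If $\theta\in\Theta_0$, $p$ is admissible and $y\le1$, then
\[
\|(\tilde T-f(\theta)-L)1_{\Omega_0}\|_{L_p}\le y\sum_{j=2}^m\frac{C^j\|f^{(j)}(\theta)\|}{j!}(\eps+zj)^{j-1}+[f]_s\Bigl(\frac{C(\eps+zs)}s\Bigr)^s .
\]
\end{proposition}

\begin{proof}
Substituting $Y_i-\thetat=\eta_i+(\theta-\thetat)$ and expanding by multilinearity, we get
\[
\tilde T=\sum_{j=0}^m\frac{U_j(Q^{(j)}_{\thetat}(\theta))}{j!}=\sum_{j=0}^m\frac{U_j(f^{(j)}(\theta))}{j!}+\sum_{j=0}^m\frac{U_j(\Delta_j)}{j!},\qquad\Delta_j:=Q^{(j)}_{\thetat}(\theta)-f^{(j)}(\theta).
\]
In the first sum on the right, the terms $j=0,1$ are $f(\theta)$ and $L$, and Lemma~\ref{lem:U} bounds the others. For the second sum, condition on $\thetat$ and put $\Delta:=\|\thetat-\theta\|$ and $b:=C(\eps+zs)$. By Lemma~\ref{lem:U} and \eqref{eq:taylor}, its conditional $L_p$-norm is at most
\[
[f]_s\sum_{j=0}^m\frac{\Delta^{s-j}b^j}{j!(m-j)!}\le[f]_s\frac{(\Delta+b)^s}{m!}.
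\]
By Lemma~\ref{lem:pilot}, $\|\Delta1_{\Omega_0}\|_{L_{ps}}\lesssim\eps+y\sqrt s\lesssim b$. It remains to note that $m!\ge((m+1)/e)^m\ge(s/2e)^s$.
\end{proof}

When $\sup|f|\le1$, we define $T$ by truncating $\tilde T$ to $[-2,2]$ and then averaging over the randomization and over all permutations of $X_1,\dots,X_n$. By Jensen's inequality, averaging preserves all $L_p$ bounds. It turns $L$ into $f'(\theta)[\thetah-\theta]$, since the average of $Y_1$ over all permutations is $\thetah$.

\begin{proof}[Proof of Theorem \ref{th:upper}]
Let $\|f\|_{C^s}\le1$ and $\Theta_0=\Theta$. For $n<n_0$ take $T=0$. If $s>\bar s:=\lceil\log n\rceil$, replace $s$ by $\bar s$. This is harmless because $(u/\bar s)^{\bar s}\le e^{u-\bar s}\le\nu e^u$. So we may assume that $m\le N$.

Since $|T-f(\theta)|\le3$, it suffices to prove that, for all admissible $p$,
\begin{equation}\label{eq:goal}
\|T-f(\theta)\|_{L_p}\lesssim ye^{C\eps}+(C\eps/s)^s .
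\end{equation}
Note that $z\le ye^\eps$. Hence \eqref{eq:goal} is trivial unless $z\le c_1$, where $c_1$ is a small constant. In that case $\|L\|_{L_p}\lesssim y$ by Lemma~\ref{lem:U}, and the two terms in Proposition~\ref{prop:U} satisfy
\begin{gather*}
y\sum_{j\ge2}\frac{C^j(\eps+zj)^{j-1}}{j!}\lesssim y\sum_{j\ge2}\Bigl(\frac{(2C\eps)^{j-1}}{(j-1)!}+(2Cez)^{j-1}\Bigr)\lesssim ye^{2C\eps},\\
\Bigl(\frac{C(\eps+zs)}s\Bigr)^s\le\Bigl(\frac{2C\eps}s\Bigr)^s+(2Cz)^s\le\Bigl(\frac{2C\eps}s\Bigr)^s+2Cye^\eps .
\end{gather*}
Truncation does not increase the distance to $f(\theta)$. The event $\Omega_0^c$ contributes at most $3(2e^{-cn})^{1/p}\lesssim\sqrt{p/n}\le y$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:an}]
Constants may now depend on $a$ and $R$. Take $s=\lceil\log_2n\rceil$ and $p=2$, so that $[f]_s\le(s/R)^s$. If $c$ is small and $n_0$ is large, then $C(\eps+zs)\le R/2$, with $C$ as in Proposition~\ref{prop:U}. Therefore
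\[
\|(\tilde T-f(\theta)-L)1_{\Omega_0}\|_{L_2}\lesssim y\sum_{j\ge2}2^{-j}(\eps+zj)+2^{-s}\lesssim\frac{\sqrt r}n .
\]
Let $\bar T$ be the truncation of $\tilde T$. Truncation is $1$-Lipschitz and moves $f(\theta)+L$ by at most $(|L|-1)_+\le L^2$. Hence
\[
|\bar T-f(\theta)-L|\le|\tilde T-f(\theta)-L|1_{\Omega_0}+4\cdot1_{\Omega_0^c}+L^2 .
\]
By Lemma~\ref{lem:U}, $\|L\|_{L_2}\lesssim n^{-1/2}$, and $\|L\|_{L_4}\lesssim n^{-1/2}$ for normal $P$. After averaging, this gives the second bound of the corollary. The first follows from $|\bar T-f(\theta)|\le|\tilde T-f(\theta)|1_{\Omega_0}+3\cdot1_{\Omega_0^c}$. Efficiency follows as in Corollary~\ref{cor:eff}.
\end{proof}

\section{Minimax lower bounds.}\label{sec:lower}

All constants in this section are absolute. We use Banach's theorem \cite{Ban}: the norm of a symmetric multilinear form on a Euclidean space equals its supremum on the diagonal of the unit sphere. Thus derivatives may be bounded along lines.

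\subsection{The Gaussian shift model.}

Let $Z=v+\sigma g$, where $g$ is standard normal in $\R^D$. Put
\[
\delta:=\frac{\sigma\sqrt D}4,\qquad\cR_0:=\sup_{\|h\|_{C^s(\R^D)}\le1}\ \inf_T\ \sup_{\|v\|=\delta}\|T(Z)-h(v)\|_{L_2}.
\]

\begin{lemma}\label{lem:test}
Let $(\chi,W,v)$ be random and independent of $g$, where $\chi$ is a uniform sign, $\|v\|=\delta$, and $W$ indexes a function $h_W$. Suppose that the laws of $(W,Z)$ given $\chi=1$ and given $\chi=-1$ are within total variation distance $1/2$. Suppose also that
\[
\Pp\{\|h_W\|_{C^s}\le1,\ \chi h_W(v)\ge H\}\ge7/8 .
\]
Then $\cR_0\ge H/\sqrt8$.
\end{lemma}

\begin{proof}
Let $T:=\E(h_W(v)\,|\,W,Z)$ on the event $\{\|h_W\|_{C^s}\le1\}$, and let $T:=0$ elsewhere. Every test of $\chi$ based on $(W,Z)$ errs with probability at least $1/4$, so $\Pp\{\chi T\le0\}\ge1/4$. Hence, with probability at least $1/8$, both $\|h_W\|_{C^s}\le1$ and $|T-h_W(v)|\ge H$. On the other hand, given $W$ with $\|h_W\|_{C^s}\le1$, the estimator $T$ is Bayes, so its conditional mean squared error is at most $\cR_0^2$.
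\end{proof}

\begin{proposition}\label{prop:shift}
There are constants $D_0,\delta_0,c>0$ such that the following bounds hold for $D\ge D_0$.
\begin{enumerate}
\item[(i)] If $s<\infty$, then $\cR_0\gtrsim1\wedge(c\delta/s)^s$.
\item[(ii)] If $s\le\infty$ and $\delta\ge\delta_0$, then $\cR_0\gtrsim1\wedge\sigma e^{\delta/5}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal L_v$ be the density of $N(v,\sigma^2I)$ with respect to $N(0,\sigma^2I)$, and let $\E_0$ denote expectation under the latter law. Then $\E_0\mathcal L_v\mathcal L_{v'}=e^{\langle v,v'\rangle/\sigma^2}\le e^{D/16}$ whenever $\|v\|=\|v'\|=\delta$.

(i) By the Varshamov--Gilbert bound, there are $M\ge e^{D/8}$ points $v_i\in\{\pm\delta/\sqrt D\}^D$ at mutual distances at least $\delta$. Let $l:=m+2\le3s$ and $\phi(u):=(1-\|u\|^2)_+^l$. This function is $m+1$ times continuously differentiable. For $\|u\|<1$, a unit vector $w$ and $1\le j\le m+1$, apply Cauchy's estimate on the circle $|t|=j/l$ to the polynomial
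\[
t\mapsto(1-\|u\|^2-2t\langle u,w\rangle-t^2)^l .
\]
Its modulus on this circle is at most $(1+3j/l)^l\le e^{3j}$. Hence $\|\phi^{(j)}\|\le j!\,e^{3j}(l/j)^j\le(e^3l)^j$.

Let $W=(\omega_i)_{i\le M}$ be independent signs, and set
\[
h_W:=H\sum_{i=1}^M\omega_i\phi\bigl(2(\cdot-v_i)/\delta\bigr),\qquad b:=\frac{2e^3l}\delta,\qquad H:=\tfrac12(1\wedge b^{-s}).
\]
The supports of the summands have disjoint interiors, so $\|h_W^{(j)}\|\le Hb^j$ for $j\le m+1$. Interpolating between $j=m$ and $j=m+1$ gives $[h_W]_s\le2Hb^s$. Thus $\|h_W\|_{C^s}\le1$.

Choose an index $I$ uniformly and independently, and put $v:=v_I$ and $\chi:=\omega_I$. Then $\chi h_W(v)=H$. Given $\chi$, the pair $(W,Z)$ has density $M^{-1}\sum_i(1+\chi\omega_i)\mathcal L_{v_i}(Z)$ with respect to the product of the law of $W$ and $N(0,\sigma^2I)$. The total variation distance in Lemma~\ref{lem:test} is therefore
\[
\E_\omega\E_0\Bigl|\frac1M\sum_i\omega_i\mathcal L_{v_i}\Bigr|\le\Bigl(\frac{e^{D/16}}M\Bigr)^{1/2}\le e^{-D/32}\le\frac12 .
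\]
This proves (i).

(ii) \emph{The prior.} Put
\[
l:=\lfloor2\delta/\pi\rfloor,\qquad t^2:=\frac{2^l\wedge(D\log l)}{100},\qquad B:=5\sqrt{D\log(5l)} .
\]
If $D_0$ and $\delta_0$ are large, then $t\ge4$. Let $U$ be uniform on the unit sphere of $\R^D$, let $\chi$ be a uniform sign, and let $W_0\in(\R^D)^{\otimes l}$ have standard normal entries, all independent. Define
\[
v:=\delta U,\qquad W:=W_0+\chi tU^{\otimes l},\qquad F_W(u):=\langle W,u^{\otimes l}\rangle,\qquad
h_W(u):=\frac{F_W(u)}{2B}\Bigl(\frac{\sin(\pi\|u\|/2\delta)}{\|u\|}\Bigr)^l .
\]

\emph{Smoothness.} Let $\|F\|$ denote the supremum of $|F|$ on the unit sphere. By homogeneity, $|h_W|\le\|F_W\|/(2B)$ on $\R^D$. The function $w\mapsto\sin(\pi\sqrt w/2\delta)/\sqrt w$ is entire. It follows that the restriction of $h_W$ to any line, parametrized by arc length, is entire of exponential type at most $\pi l/(2\delta)\le1$. By Bernstein's inequality \cite[Chapter 11]{Boas}, the derivatives of such a function are bounded on $\R$ by its supremum. So $\|h_W\|_{C^s}\le2\|h_W\|_{C^\infty}\le\|F_W\|/B$.

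By Banach's theorem, $F_{W_0}$ is Lipschitz on the unit ball with constant $l\|F_{W_0}\|$. Hence $\|F_{W_0}\|$ is at most twice the maximum of $|F_{W_0}|$ over a $1/(2l)$-net of the sphere. There is such a net of size at most $(5l)^D$, and each $F_{W_0}(u)$ is standard normal. Thus $\|F_{W_0}\|\le4B/5$ with probability at least $1-2(5l)^{-D}$, and then $\|F_W\|\le4B/5+t\le B$. Moreover, $2B\chi h_W(v)=t+\chi F_{W_0}(U)$ is at least $t/2$ with probability at least $0.95$. The second condition of Lemma~\ref{lem:test} therefore holds with $H=t/(4B)$.

\emph{Total variation.} Let $\mathbb Q$ be the law of $(W_0,Z)$, whose components are independent. Given $\chi$, the density of $(W,Z)$ with respect to $\mathbb Q$ is
\[
\Lambda_\chi(w,Z)=\E\bigl(\exp(\chi t\langle w,U^{\otimes l}\rangle-t^2/2)\,\big|\,Z\bigr).
\]
Consequently $\E_{\mathbb Q}\Lambda_\chi^2=\E\exp(t^2\langle U,U'\rangle^l)$, where $U$ and $U'$ are conditionally independent draws from the posterior given $Z$. Let $\bar{\mathcal L}:=\E_U\mathcal L_{\delta U}$. By Jensen's inequality, $\bar{\mathcal L}\ge e^{-D/32}$. Hence the density of $(U,U')$ with respect to the product of uniform measures is
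\[
\E_0\bigl(\mathcal L_{\delta u}\mathcal L_{\delta u'}/\bar{\mathcal L}\bigr)\le e^{3D/32}.
\]
Under the product measure, $\langle U,U'\rangle$ has density at most $\sqrt D(1-x^2)^{(D-3)/2}$ on $(-1,1)$.

For $|x|\le1/2$ we have $t^2|x|^l\le1/100$. For $1/2<|x|<1$, put $\alpha:=-\log(1-x^2)>1/4$ and $\gamma:=le^{-\alpha}$. Then $|x|^l\le e^{-\gamma/2}$, and so
\[
|x|^l\log l\le e^{-\gamma/2}(\alpha+\log\gamma)\le\alpha+1\le5\alpha .
\]
This gives $\exp(t^2|x|^l)\le(1-x^2)^{-D/20}$. Combining the two ranges,
\[
\E_{\mathbb Q}\Lambda_\chi^2\le e^{1/100}+\sqrt D\,e^{3D/32}(3/4)^{9D/20-3/2}\le\frac54
\]
for large $D_0$, because $\frac9{20}\log\frac43>\frac3{32}$. Each conditional law is thus within total variation distance $1/4$ of $\mathbb Q$, and Lemma~\ref{lem:test} applies. Since $\sqrt D=4\delta/\sigma$ and $(\log2)/\pi>1/5$,
\[
\cR_0\gtrsim\frac tB\gtrsim1\wedge\frac{2^{l/2}}{\sqrt{D\log l}}=1\wedge\frac{\sigma2^{l/2}}{4\delta\sqrt{\log l}}\gtrsim1\wedge\sigma e^{\delta/5}.\qedhere
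\]
\end{proof}

\subsection{Proof of Theorem \ref{th:lower}.}

\emph{A two-point bound.} We first show that
\begin{equation}\label{eq:two}
\cR\gtrsim\nu\wedge1 .
\end{equation}
Let $e_1$ be the first basis vector. If $a\le2$, take $\Sigma=I$, $\mu\in\{0,e_1/\sqrt n\}$ and $f=\frac12\sin\langle\mu,e_1\rangle$. If $a>2$, take $\mu=0$, $\Sigma=aI-b\,e_1\otimes e_1$ with $b\in\{0,(\nu\wedge1)/4\}$, and $f=\frac12\sin(a-\Sigma_{11})$. In each case both points lie in $\Theta(a;d)$, the Kullback--Leibler divergence between the two samples is at most $1/2$, and the two values of $f$ differ by at least $c(\nu\wedge1)$. Le Cam's two-point bound gives \eqref{eq:two}.

Next we embed a shift model into the normal model. Write $\eps_1:=a\sqrt{(d\wedge n)/n}$ and $\eps_2:=\sqrt{ad/n}$, so that $\eps_*=\eps_1\vee\eps_2$.

\emph{Case 1: $a>2$ and $\eps_1\ge\eps_2$.} Let $D:=(d\wedge n)-1$ and $\sigma:=\nu/\sqrt8$, and suppose that $D\ge1$. For $\|v\|=\delta$ put $w:=2v/a$, so that $\|w\|\le1/4$. Consider observations
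\[
X_i=\sqrt{a/2}\,\bigl(g_i,\ g_iw+g_i',\ g_i''\bigr)\in\R\times\R^D\times\R^{d-D-1},
\]
where $g_i,g_i',g_i''$ are independent and standard normal. The spectrum of the covariance $\Sigma$ lies in $[9a/32,25a/32]\subset[1/a,a]$. The vector $v$ is a block of the first column of $\Sigma$. It is thus a linear function of $\theta$ of norm at most one, and $f(\theta):=h(v)$ satisfies $\|f\|_{C^s}\le\|h\|_{C^s}$.

Given $g_1,\dots,g_n$, the least squares estimator of $v$ is sufficient. It is normal with mean $v$ and covariance $a^2(4\sum_ig_i^2)^{-1}I$. With probability at least $1/2$ we have $\sum_ig_i^2\le2n$, and then this covariance is at least $\sigma^2I$. On that event the data can be simulated from $Z=v+\sigma g$ without knowledge of $v$. Hence $\cR^2\ge\cR_0^2/2$.

\emph{Case 2: $a\le2$ or $\eps_2>\eps_1$.} Take $\Sigma=aI$, $\mu=v$, $D:=d$ and $\sigma:=\nu/\sqrt a$. The sample mean is sufficient, so $\cR\ge\cR_0$. Here $\delta=\eps_2/4$ and $\eps_*\le\sqrt2\,\eps_2$. Also $\sqrt a\le2+4\delta$, because $\eps_2>\eps_1$ forces $d>n$.

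\emph{Conclusion.} In both cases $\eps_*\le\nu\sqrt{D+1}$. If $D<D_0$, then $\Psi_s(c\eps_*)\lesssim\nu\wedge1$ for small $c$, and \eqref{eq:two} suffices. If $D\ge D_0$, then in both cases $\delta\asymp\eps_*$ and $\sigma e^{\delta/5}\gtrsim\nu e^{\delta/10}$. For $s<\infty$, Proposition~\ref{prop:shift}(i) gives
\[
\cR\gtrsim1\wedge(c\eps_*/s)^s .
\]
For all $s$, Proposition~\ref{prop:shift}(ii) when $\delta\ge\delta_0$, and \eqref{eq:two} when $\delta<\delta_0$, give
\[
\cR\gtrsim1\wedge\nu e^{c\eps_*} .
\]
Adding the last two bounds completes the proof. \qed

\end{document}
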